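# The lifetime of nearly many-body localized systems in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly disordered spin systems in more than one dimension are expected to thermalize, but only after a long interval in which they appear many-body localized. We prove a lower bound on this interval for spins in random fields with arbitrary finite-range couplings of strength $J\ll1$. At infinite temperature, a typical spin keeps its polarization up to times $\exp[(\log 1/J)^{5-o(1)}]$ in two dimensions and $\exp[(\log 1/J)^{13/3-o(1)}]$ in three. Throughout this interval local operators stay in a region of radius $J^{-o(1)}$. The bounds are uniform in the volume and use no assumption about level statistics. The main step is to show that no configuration of the spins can tune many independent resonances into one small region. A separate, heuristic estimate suggests that the exponent five is optimal.

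## 1. Introduction: relaxation beyond one dimension

Many-body localization (MBL) is believed to be unstable in dimensions $d>1$, because rare thermal inclusions start avalanches [2]. The review of Gopalakrishnan and Parameswaran [1] treats such systems as *nearly* MBL and characterizes them by their relaxation times. Write

$$\ell=\log(1/J),\qquad a=\log \ell,$$

where $J$ is the coupling in units of the disorder. Following [3], Sec. 3.3 of [1] estimates the density of dangerous inclusions as $e^{-c\ell^3}$, and infers that a typical spin relaxes on a timescale doubly exponential in $\ell^3$.

That estimate describes one relaxation channel. It is not a lower bound on the relaxation time, since it does not exclude faster channels. In particular, the energy cost of a rearrangement depends on the surrounding spins, so even a typical region has resonances in some of its configurations. One resonant move can then enable another [13]. Here we control all such sequences of moves.

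### 1.1 Scope and organization

The rest of this section states the result and compares it with earlier work. Section 2 transforms away the nonresonant terms of the Hamiltonian, leaving dynamics within clusters of configurations. Section 3 bounds the probability of many simultaneous resonances, and Sec. 4 uses this bound to show that large clusters are rare. Section 5 deduces the theorem. Section 6 discusses open questions; the estimate given there is heuristic and is not used in the proof.

### 1.2 Model and main result

On any finite subset of $\mathbb Z^d$ containing the origin, consider spins $\frac12$ with

$$H=\tfrac12\sum_x h_xZ_x+\sum_x\Phi_x+J\sum_x\Psi_x .\tag{1}$$

The fields $h_x$ are independent and uniform on $[0,1]$. The Hermitian operators $\Phi_x,\Psi_x$ do not depend on the fields, have norm at most one, and act within a fixed distance $r_0$ of $x$. Each $\Phi_x$ is diagonal in the $Z$ basis, and $\Psi_x$ is arbitrary. The random-field Heisenberg and mixed-field Ising models are examples.

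Lattice distances use the maximum norm. We write $\langle X\rangle=\operatorname{Tr}X/\operatorname{Tr}1$ and $\|X\|_2=\langle X^\dagger X\rangle^{1/2}$, and $\|X\|$ for the operator norm. Let $\Lambda$ be the set of sites within distance $R=\exp(25a^2)$ of the origin, and let $H_\Lambda$ be the sum of the terms of (1) supported in $\Lambda$.

**Theorem.** *Let $d\in\{2,3\}$. There are $c,J_0>0$, depending only on $r_0$, with the following property. For $0<J<J_0$, set*

$$T=\exp\!\Big[c\,\frac{\ell^{\,3+4/d}}{(\log\ell)^{16}}\Big].$$

*On an event of probability at least $1-J^{1/10}$, determined by the fields in $\Lambda$:*

*(i) There is a Hermitian $\tau$ supported in $\Lambda$ with $\|\tau\|\le1$, $\|\tau-Z_0\|_2\le J^{1/10}$ and $\|[H,\tau]\|_2\le T^{-2}$.*

*(ii) $\langle Z_0(t)Z_0\rangle\ge1-5J^{1/5}$ for all $|t|\le T$.*

*(iii) For every operator $B$ on site $0$ and all $|t|\le T$,*

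$$\|e^{itH}Be^{-itH}-e^{itH_\Lambda}Be^{-itH_\Lambda}\|_2\le\|B\|/T .$$

*These statements remain true if the terms supported outside $\Lambda$ are replaced by any Hamiltonian acting outside $\Lambda$.*

The theorem therefore allows the surroundings of $\Lambda$ to be a perfect bath.

### 1.3 The result in context

*Rigorous bounds.*—The closest result for $d>1$ is that of McDonough, Lemm and Lucas [4]. For random fields they establish a prethermal MBL regime lasting to times $\exp(c\ell^{1+1/d})$. Their bounds hold in operator norm, and so for every initial state. Ours concern the infinite-temperature ensemble, for which the exponent rises from $3/2$ to $5$ in two dimensions and from $4/3$ to $13/3$ in three.

For chains, De Roeck, Huveneers, Meeus and Prośniak [5] constructed approximate integrals of motion with lifetime $\exp(c\ell^{2-\epsilon})$. Stronger conclusions specific to one dimension appear in [6], under an assumption on level statistics, and in [7]. For comparison, Basko's analysis of classical disordered oscillators predicts the timescale $\exp(c\ell^3)$ [8].

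*Methods.*—Iterated Schrieffer–Wolff transformations are standard [5, 6], and we use smooth frequency filters as in quasi-adiabatic continuation [11]. Organizing resonances by their linear span goes back to Nekhoroshev [10]. De Roeck and Huveneers used the rarity of multiple resonances to prove slow transport in extended systems [9]. Lemma 3(a) is a robust form of an observation of Odlyzko [12].

*The new step.*—Ignoring powers of $a$, each of the cheapest resonances has probability $e^{-c\ell^2}$. A cluster with $K$ independent resonances can, however, contain $2^K$ configurations from which to start the next one. A direct union bound therefore fails at $K\sim\ell^2$.

We use the fact that a short resonance depends only on nearby spins. A cell of side somewhat below $\ell^{4/d}$ has too few spins to tune $\ell^2$ resonances, whatever their configuration. Hence the cluster has few distinct restrictions to each cell, and the count can continue up to $K\sim\ell^{1+4/d}$.

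## 2. A sequence of resonant Hamiltonians

Until Sec. 5.2 we work in $\Lambda$. A *configuration* $\sigma\in\{0,1\}^\Lambda$ labels the basis vector with $Z_x=2\sigma_x-1$. Distances in $\mathbb R^\Lambda$ are Euclidean. Implied constants depend only on $r_0$, and $J$ is always sufficiently small.

### 2.1 Scales

Put $N=(3R)^d\ge|\Lambda|$, so that $\log N=O(a^2)$. Put $\kappa=J^{1/10}$ and $\rho=J^{1/50}$. Stage $k$ of the construction starts at order $n_k$ of perturbation theory and has frequency resolution $\delta_k$:

$$n_0=1,\quad n_1=\lfloor\ell/a^3\rfloor,\quad n_2=\lfloor\ell^{4/d}/a^8\rfloor,\quad n_{k+1}=2n_k\ \ (k\ge2),$$

$$\delta_0=J^{1/8},\qquad \delta_k=e^{-Q_k},\quad Q_k=\frac{\ell n_k}{32a}\ \ (k\ge1).$$

The exponent that will determine $T$ is

$$S=Q_1Q_2/a^3\asymp \ell^{3+4/d}/a^{16}.$$

Let $k_*$ be the largest $k$ with $Q_k\le S$. Since $2^{k_*-2}\le\ell^2$, we have $k_*+1\le4a$. On other quantities a subscript $*$ denotes the index $k_*+1$. In particular $J^{n_*/2}\le e^{-S}$ and $n_*/n_2\le2S/Q_2$.

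For an integer constant $C_0$ fixed in Sec. 2.3, define

$$w=C_0n_2,\qquad M=3wS/Q_1,\qquad K_{\rm loc}=\lceil Q_1/a\rceil,\qquad m_*=9n_*/n_2 .$$

Because $Q_1\asymp\ell^2/a^4$, these choices give $M\le\ell^5$, $Q_2/Q_1\ge\ell^{1/4}$, and

$$w\log N=O(Q_1/a^2),\qquad k_*M\log N=O(S/a),\qquad k_*w^d=O(K_{\rm loc}Q_1/a).\tag{2}$$

The last relation is the source of the exponent $4/d$.

### 2.2 Removing nonresonant terms

Write $H_\Lambda=G_0+V_0(J)$. Here $G_0$ contains the fields and the $\Phi_x$, and $V_0(z)=z\sum\Psi_x$. We keep track of orders using power series $X(z)=\sum_m z^mX_m$, whose coefficients are functions of $h\in\mathbb R^\Lambda$. The norms

$$|X|_k=\sum_m\zeta_k^m\Big(\sup_h\|X_m\|+\frac{\delta_k}{N}\operatorname{Lip}X_m\Big),\qquad \zeta_k=J^{\frac14+\frac{k}{16a}},$$

are submultiplicative, where Lip is the Lipschitz constant in $h$. For $k\le k_*+1$ we have $\zeta_k\ge J^{1/2}$.

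Fix a smooth, real, even function $\chi$, supported in $(-1,1)$ and equal to one near zero. Let $\tilde\chi(\omega)=(1-\chi(\omega))/\omega$. Given $G_k$, define two *filters*,

$$\mathcal R_k=\chi(\operatorname{ad}_{G_k}/\delta_k),\qquad \mathcal I_k=\delta_k^{-1}\tilde\chi(\operatorname{ad}_{G_k}/\delta_k).$$

Then $[G_k,\mathcal I_kX]=X-\mathcal R_kX$, and $\mathcal R_kX$ connects only eigenvalues of $G_k$ that differ by at most $\delta_k$.

Both $\chi$ and $\tilde\chi$ lie in the Sobolev space $H^2(\mathbb R)$. Each therefore equals $\int\varphi(t)e^{i\omega t}dt$ for some $\varphi$ with $\int(1+|t|)|\varphi|<\infty$. Thus the filters are integrals of time evolutions under $G_k$. If $\operatorname{Lip}G_k\le N$, Duhamel's formula shows that $\mathcal R_k$ and $\delta_k\mathcal I_k$ have norm $O(1)$ with respect to $|\cdot|_k$.

**Lemma 1.** *For $0\le k\le k_*$ and all $h$, one can successively construct series $Y_k$ with Hermitian coefficients, starting at order $n_k$, such that $A_k=\mathcal I_kY_k$ satisfies*

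$$e^{A_k}(G_k+V_k)e^{-A_k}=G_k+\mathcal R_kY_k .\tag{3}$$

*The next stage is defined by*

$$G_{k+1}=G_k+\sum_{m<n_{k+1}}J^m\mathcal R_kY_{k,m},\qquad V_{k+1}(z)=\sum_{m\ge n_{k+1}}z^m\mathcal R_kY_{k,m}.$$

*(a) At every stage, $|V_k|_k\le J^{1/9}\delta_k$, $|A_k|_k=O(J^{1/9})$ and $\operatorname{Lip}(G_k-G_0)\le\kappa$.*

*(b) The order-$m$ coefficients of $Y_k$, $A_k$ and $\mathcal R_kY_k$ are finite linear combinations of expressions built from coefficients $V_{k,m_i}$ with $\sum m_i=m$, using commutators and fewer than $2m/n_k$ filters.*

*Proof.* The bound on $V_0$ holds because $NJ^{1/4}\le J^{1/9}\delta_0$. Assume the bounds on $V_k$ and $G_k$. Then $\operatorname{Lip}G_k\le\sqrt N+\kappa\le N$. Dropping the index $k$, consider

$$Y=e^{\operatorname{ad}_A}V-\sum_{p\ge1}\frac{\operatorname{ad}_A^p(Y-\mathcal RY)}{(p+1)!},\qquad A=\mathcal IY .\tag{4}$$

On the ball $|Y|\le2J^{1/9}\delta$ we have $|A|=O(J^{1/9})$, so the right side is a contraction of this ball. It preserves Hermiticity, since $\mathcal I$ maps Hermitian operators to anti-Hermitian ones. Expanding the left side of (3) and using $[A,G]=-(Y-\mathcal RY)$ shows that the fixed point satisfies (3).

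Next,

$$|V_{k+1}|_{k+1}\le(\zeta_{k+1}/\zeta_k)^{n_{k+1}}|\mathcal R_kY_k|_k\le\delta_{k+1}^2\le J^{1/9}\delta_{k+1}.$$

Also $\operatorname{Lip}(G_{k+1}-G_k)=O(NJ^{1/9})$, and the sum of this over all stages is below $\kappa$. This proves (a).

For (b), solve (4) order by order. By induction, an expression in $Y$ with $p$ coefficients of $V$ contains at most $2p-2$ filters. Indeed, a commutator of $q\ge2$ such expressions, each filtered once more, contains at most $2p-q$. Finally, $p\le m/n_k$. ∎

Let $U(z)=e^{A_{k_*}(z)}\cdots e^{A_0(z)}$. The unitary $U=U(J)$ obeys

$$\|UH_\Lambda U^\dagger-G_*\|\le J^{n_*/2}\le e^{-S},\qquad\|U-1\|=O(aJ^{1/9}).\tag{5}$$

### 2.3 Links and clusters

*The first two stages.*—Say that an operator has *size* $r$ if it is a sum of terms, each supported on a set of diameter at most $r$ and each changing at most $r$ spins. Sizes add under commutators. Evolution under a diagonal Hamiltonian of size $r$ increases sizes by at most $2r$. By Lemma 1(b), the order-$m$ coefficients at stage $0$ have size $O(m)$. Hence $G_1$ has size $O(n_1)$ for every $h$.

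An off-diagonal element of $G_1$ requires two configurations that differ at $O(n_1)$ sites and whose $G_0$-energies agree within $\delta_0$. The energy difference is determined by the flipped spins and their neighbors, so there are $e^{O(n_1\log N)}=e^{O(\ell/a)}$ such conditions. Each has probability at most $2\delta_0$. Therefore $G_1$ is diagonal on an event $\mathcal E_0$ of probability at least $1-J^{1/9}$.

On $\mathcal E_0$, the order-$m$ coefficients at stage $1$ have size $O(m)+(2m/n_1)O(n_1)=O(m)$. Choose $C_0$ so that the sizes at both stages are at most $C_0m$, and so that $C_0$ exceeds the size of $G_0$. Then $G_1$ has size $w$ for every $h$, and $G_2$ has size $w$ on $\mathcal E_0$.

*Definitions.*—Fix $h\in\mathcal E_0$ and write $E(\sigma)=\langle\sigma|G_1|\sigma\rangle$. The following definitions are recursive in the *level* $k$.

- A *hop* changes at most $w$ spins.
- A *$k$-cluster* is a connected component of the graph on configurations formed by the links of levels $1,\dots,k$. A $0$-cluster is a single configuration.
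- A *$k$-walk* is a sequence of hops and of moves within $k$-clusters. Its *length* is the number of hops.
- A *$1$-link* is a pair $\alpha,\beta$ that differ on a set of at most $w$ sites and of diameter at most $w$, with $|E(\alpha)-E(\beta)|\le\delta_1$.
- For $k\ge2$, a *$k$-link* is a pair $\alpha,\beta$ with two properties. They are joined by a $(k-1)$-walk of length at most $L_k=2n_{k+1}/n_2=4Q_k/Q_2$. Also, the restrictions of $G_k$ to their $(k-1)$-clusters have eigenvalues within $\delta_k$ of each other.

**Lemma 2.** *On $\mathcal E_0$, the operator $G_{k+1}$ preserves the span of each $k$-cluster.*

*Proof.* The cases $k=0,1$ follow from the preceding paragraphs and the frequency cutoff in $\mathcal R_1$. The coefficient $V_{2,m}$ changes at most $C_0m$ spins, which takes at most $2m/n_2$ hops because $m\ge n_2$.

Walk lengths add under products. Inductively, filters at stage $k$ add only moves within $(k-1)$-clusters. So for $k\ge2$ the operator $\mathcal R_kY_{k,m}$ connects only configurations joined by a $(k-1)$-walk of length at most $2m/n_2$. For $m<n_{k+1}$, the frequency cutoff makes every such connected pair a $k$-link. ∎

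## 3. Simultaneous resonances

We need two geometric facts and one probability estimate.

**Lemma 3.** *(a) At most $3^D$ points of $\{0,\pm1\}^\Lambda$ lie within $\rho$ of a given affine subspace of dimension $D$.*

*(b) In a list of $D$ linearly independent vectors from $\{0,\pm1\}^\Lambda$, at most $25D(\log N)/\ell$ lie within $\rho$ of the span of their predecessors.*

*Proof.* (a) Choose a set $I$ of $D$ coordinates that maximizes the absolute value of the corresponding minor of a basis. By Cramer's rule, every direction vector $u$ of the subspace obeys $|u_x|\le\sum_{y\in I}|u_y|$. Two of the points that agree on $I$ therefore differ by at most $2\rho(D+1)<1$ in each coordinate, and so coincide.

(b) The product of the successive distances is the square root of a positive integer Gram determinant, so it is at least one. Each distance is at most $\sqrt N$. If $n$ of them are at most $\rho$, then $\rho^nN^{D/2}\ge1$. ∎

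**Lemma 4.** *Fix $1\le k\le k_*$. For $i=1,\dots,K$, fix configurations $\alpha_i,\beta_i$ and subspaces $W_i\subset\mathbb R^\Lambda$. Suppose that the vectors $v_i=\beta_i-\alpha_i$ satisfy*

$$\operatorname{dist}(v_i,W_i)\ge\rho,\qquad W_i+\mathbb Rv_i\subset W_{j}\quad(j>i).\tag{6}$$

*Fix sets of configurations $F_i\subset\alpha_i+W_i$ and $F_i'\subset\beta_i+W_i$. Let $f_i(h)$ be an eigenvalue of the compression of $G_k$ to $F_i'$ minus one of its compression to $F_i$, each specified by its position in increasing order. Then*

$$\mathbb P\big(|f_i|\le\delta_k\text{ for all }i\big)\le e^{-KQ_k/2}.$$

*Proof.* Let $e_i$ be the normalized component of $v_i$ orthogonal to $W_i$. By (6), these vectors are orthonormal.

If $u\perp W_i$, then $\frac12\sum u_xZ_x$ is constant on $F_i$ and on $F_i'$, and the two values differ by $u\cdot v_i$. Weyl's inequality and Lemma 1(a) give

$$|f_i(h+u)-f_i(h)-u\cdot v_i|\le2\kappa|u|.$$

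In arbitrary directions, $f_i$ is $2N$-Lipschitz.

Write $h=h^\perp+\sum t_ie_i$ and fix $h^\perp$. Let $\mathcal Z$ be the set of $t\in[-\sqrt N,\sqrt N]^K$ at which all $K$ conditions hold. For $t,t'\in\mathcal Z$, change first the coordinates $j<i$ and then the others. This gives

$$\rho|t_i-t_i'|\le2\delta_k+2\kappa|t-t'|+2N\sum_{j<i}|t_j-t_j'|.\tag{7}$$

Let $q=\lfloor1/\kappa\rfloor$, and divide any cube of side $\lambda\ge q\delta_k$ into $q^K$ equal subcubes. Once the subintervals containing $t_1,\dots,t_{i-1}$ are given, (7) confines $t_i$ to an interval of length $6N^2\lambda/(\rho q)$. So $\mathcal Z$ meets at most $(8N^2/\rho)^K\le q^{K/4}$ of the subcubes.

Repeat the subdivision until the side lies in $[\delta_k,q\delta_k)$. Each round keeps a fraction at most $q^{-3K/4}$, and hence

$$\operatorname{vol}\mathcal Z\le\big[2\sqrt N(q\delta_k)^{3/4}\big]^K.$$

The variable $h^\perp$ ranges over a projection of the unit cube. The volume of this projection is a sum of $\binom{|\Lambda|}{K}\le N^K$ absolute determinants, each at most one. Since $\delta_k$ is smaller than every fixed power of $J$, the product of the two volumes is at most $\delta_k^{K/2}$. ∎

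The proof uses no information about level spacings within $F_i$ or $F_i'$.

## 4. Large clusters are rare

From now on, "cluster" and "walk" without a level refer to level $k_*$. A site is *active* in a cluster if its spin is not constant on that cluster. Let $\mathcal X_m$ be the set of configurations from which every walk of length at most $m$ ends in a cluster with at most $M$ active sites.

**Proposition 5.** *With probability at least $1-J^{1/10}$, the event $\mathcal E_0$ holds and:*

*(a) the fraction of configurations outside $\mathcal X_{m_*}$ is at most $e^{-S/8}$;*

*(b) the fraction of configurations whose cluster is not a single point is at most $e^{-Q_1/8}$.*

We explore clusters by a procedure that records independent resonances, and then take a union bound over the possible records. The *entropy* of a set of choices means the logarithm of their number.

### 4.1 Exploring a cluster

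Fix $h\in\mathcal E_0$ and an initial configuration $\sigma$. The procedure maintains three objects:

- a list of linearly independent vectors in $\{0,\pm1\}^\Lambda$, initially empty, with span $W$;
- a stack of configurations called *anchors*, initially containing only $\sigma$;
- a collection of *marked* links, initially empty.

To *adjoin* a vector is to append it to the list unless it already lies in $W$. A configuration is *known* if it differs from an anchor by an element of $W$. There are three routines, each started at a known configuration.

**Close$(k,\eta)$.** While the $k$-cluster of $\eta$ is not contained in $\eta+W$, choose in it a link of some level $j\le k$ from $\alpha\in\eta+W$ to $\beta\notin\eta+W$, and run Absorb$(j,\alpha,\beta)$.

**Follow$(k,\text{walk})$.** Traverse the given $k$-walk. At each hop, adjoin the difference of the two configurations. Before each move within a $k$-cluster, run Close$(k,\cdot)$ at the current configuration.

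**Absorb$(j,\alpha,\beta)$.** Put $v=\beta-\alpha$.

1. If $v$ has more than $M$ nonzero entries, call the link *long* and go to step 4.
2. Make $\beta$ an anchor. Run Close$(j-1,\alpha)$ and Close$(j-1,\beta)$.
3. If $\operatorname{dist}(v,W)<\rho$, adjoin $v$ as a *near vector* and go to step 5. Otherwise mark the link and record the present $W$.
4. Run Follow$(j-1,\cdot)$ on a walk that defines the link. For $j=1$ this is a single hop.
5. Remove the anchor $\beta$, if it was added.

Absorb ends with $v\in W$, so each completed call increases $\dim W$. Calls nested inside it have lower level. Hence the procedure terminates, at most one call of Absorb at each level is in progress, and there are at most $k_*+1$ anchors. An anchor is removed only when it is known from the older anchors, so known configurations remain known.

The marked links of any one level $j$, with their recorded spaces $W_i$, satisfy (6). By step 2, the $(j-1)$-clusters of their endpoints lie in $\alpha_i+W_i$ and $\beta_i+W_i$. By Lemma 2, the eigenvalues of these clusters are also eigenvalues of the compressions of $G_j$ to all the configurations in those affine spaces. Thus marked links supply conditions of the form in Lemma 4. For $j=1$ we simply take $F_i=\{\alpha_i\}$ and $F'_i=\{\beta_i\}$.

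*Stopping rules.*—Tile the lattice by cubic *cells* of side $2w$. Assign each $1$-link to the cell containing its first flipped site, in some fixed order. Let $K_j$ be the current number of marked $j$-links, and put $s=\max_jK_jQ_j$. We abort the whole procedure as soon as a marking causes either of the following:

- a *local stop*: some cell has $K_{\rm loc}$ marked $1$-links;
- a *global stop*: $s\ge S$.

Since $Q_j\le S$, we always have $s\le2S$.

We use two kinds of run. The first is Close$(k_*,\sigma)$. The second follows a walk of length at most $m_*$ from $\sigma$, and then closes the cluster of its endpoint.

### 4.2 The length of the list

The list contains vectors of marked $1$-links, other hop vectors, and near vectors. Suppose that the walk of a long link has not yet been completed. Then at most one long link of each level has occurred. The number of other hop vectors is at most

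$$m_*+\sum_{j\ge2}(K_j+1)L_j=O(aS/Q_2)=O(Q_1/a^2)\le K_{\rm loc}.\tag{8}$$

Since $K_1\le2S/Q_1$, there are at most $3S/Q_1$ hop vectors in all.

A near vector has integer entries and $\rho<1$, so it does not enlarge the support of $W$. Hence

$$\text{all vectors of }W\text{ are supported on one set of at most }M\text{ sites}.\tag{9}$$

Completing the walk of a long link would contradict (9). So this never happens, and (8) and (9) hold throughout the run.

By Lemma 3(b), the dimension $D$ of $W$ is at most twice the number of hop vectors. Therefore

$$D\le6S/Q_1=6Q_2/a^3,\qquad\#\{\text{near vectors}\}=O(Da^2/\ell)=O(n_2/a^2)\le K_{\rm loc}.\tag{10}$$

### 4.3 Resonances cannot be densely packed

**Lemma 6.** *Outside an event of probability at most $e^{-K_{\rm loc}Q_1/4}$, no run from any initial configuration reaches a local stop.*

*Proof.* The *block* of a cell is the union of the $3^d$ cells centered on it. Since $G_1$ has size $w$ for every $h$, the function $h\mapsto E(\beta)-E(\alpha)$ of a $1$-link is determined by $\beta-\alpha$ and by the restriction of $\alpha$ to the block of its cell.

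Restrict the list to a block. A marked $1$-link with nonzero restriction is assigned to one of $5^d$ cells. Together with (8) and (10), this shows that at all times

$$\text{at most }(5^d+2)K_{\rm loc}\text{ vectors of the list are nonzero on a given block}.\tag{11}$$

At a local stop, make the following record.

- *The cell.* Its entropy is $O(\log N)$.
- *The nonzero restrictions of the list to its block.* Each has at most $w$ nonzero entries or lies within $\rho$ of the span of its predecessors. By (2), (11) and Lemma 3(a), each has entropy $O(w\log N+K_{\rm loc})=O(Q_1/a)$.
- *The restrictions of the anchors to the block.* Their total entropy is $O(k_*w^d)$.
- *For each marked $1$-link in the cell, in order, its vector and the restriction of its starting point to the block.* The starting point is known, so its restriction has at most $(k_*+1)3^{O(K_{\rm loc})}$ possible values. The entropy per link is again $O(Q_1/a)$.

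By (2), the whole record has entropy $O(K_{\rm loc}Q_1/a)$. This count includes every initial configuration.

A record specifies $K_{\rm loc}$ functions of $h$, each of which must have modulus at most $\delta_1$. Extend the starting points arbitrarily outside the block, and apply Lemma 4 with $W_i$ equal to the span of the earlier link vectors in the record. The probability is at most $e^{-K_{\rm loc}Q_1/2}$. Summing over records proves the lemma. ∎

### 4.4 The global count

*Proof of Proposition 5.* Fix $\sigma$. Consider either a run that reaches a global stop, or a completed run of the first kind with $W\ne0$.

In the former case $s\ge S$, so (10) gives $D\le6s/Q_1$. In the latter case every hop comes from a marked link, so there are at most $K_1+\sum_{j\ge2}K_jL_j\le2s/Q_1$ hop vectors. Thus $D\le6s/Q_1$ here too, and $s\ge Q_1$.

Choose a level $j$ with $K_jQ_j=s$, and make the following record.

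- *The list.* Each hop vector has entropy $O(w\log N)$. Each near vector has entropy $O(D)$, by Lemma 3(a). By (2) and (10), the total is $O(DQ_1/a)=O(s/a)$.
- *The anchors.* A completed run has only the anchor $\sigma$. At a global stop, each further anchor differs from an older one at no more than $2M$ sites, by step 1 and (9). The entropy is $O(k_*M\log N)=O(s/a)$.
- *The marked $j$-links, if $j\ge2$.* For each, give the length of the list at its marking, its two endpoints and its two eigenvalue indices. The endpoints are known, so Lemma 3(a) bounds the entropy per link by $O(D+\log k_*)$. By (10), this is $O(Q_j/a)$.
- *The marked $j$-links, if $j=1$.* For each, give its vector and the restriction of its starting point to its own block. By (11), the entropy per link is $O(Q_1/a)$.

The last item is where locality is essential: specifying the full starting point could cost $D\gg Q_1$.

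For given $j$ and $K_j$ there are therefore $e^{O(s/a)}$ records. By Lemma 4, the conditions in each have probability at most $e^{-s/2}$. For $s_0\ge Q_1$, the probability that some record with $s\ge s_0$ occurs is at most

$$\sum_{j}\ \sum_{K:\,KQ_j\ge s_0}e^{-KQ_j/3}\le e^{-s_0/4}.\tag{12}$$

Now work on $\mathcal E_0$ and outside the exceptional event of Lemma 6. If $\sigma\notin\mathcal X_{m_*}$, follow a walk to a cluster with more than $M$ active sites and close that cluster. By (9) the run cannot finish, so it reaches a global stop, and (12) applies with $s_0=S$. If the cluster of $\sigma$ is not a single point, the run Close$(k_*,\sigma)$ produces a record with $s\ge Q_1$.

Average these two bounds over $\sigma$ and apply Markov's inequality. The total failure probability is at most

$$J^{1/9}+e^{-K_{\rm loc}Q_1/4}+e^{-S/8}+e^{-Q_1/8}\le J^{1/10}.\qquad∎$$

## 5. From small clusters to slow dynamics

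Fix fields for which Proposition 5 holds. The filters at stages $k\ge2$ involve long evolutions under nondiagonal Hamiltonians, so their spatial locality still has to be proved.

### 5.1 Locality on typical configurations

Each $\mathcal X_m$ is a union of clusters, and a walk of length at most $m'$ from $\mathcal X_{m+m'}$ ends in $\mathcal X_m$. We say that two operators *agree on* $\mathcal X_m$ if they act identically on its basis vectors.

A *piece* with parameters $(b,m,r)$ is an operator $P$ with two properties. It is supported in a set of diameter at most $r$. For $\sigma\in\mathcal X_{b+m}$, the vector $P|\sigma\rangle$ involves only configurations reached from $\sigma$ by walks of length at most $m$.

Let $\mathcal L_b(m,r)$ be the linear space of operators that agree on $\mathcal X_{b+m}$ with a sum of such pieces. It grows with each parameter. Since pieces with disjoint supports commute,

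$$[\mathcal L_b(m,r),\mathcal L_b(m',r')]\subset\mathcal L_b(m+m',r+r').\tag{13}$$

**Lemma 7.** *Suppose that $G$ preserves the span of every cluster and agrees on $\mathcal X_b$ with a sum of terms of diameter at most $r_G$. If $X\in\mathcal L_b(m,r)$, then for every $t$,*

$$e^{itG}Xe^{-itG}\in\mathcal L_b(m,r+10Mr_G).$$

*The supporting sets of the new pieces are enlargements of the old ones.*

*Proof.* Regroup the local terms as $\sum g$. Each $g$ is either the diagonal part of one term, or collects all matrix elements that flip one specified nonempty set of spins. Each $g$ has diameter at most $2r_G$, and separately preserves the span of every cluster in $\mathcal X_b$.

Let $P$ be a piece supported in $\Omega$. Let $G^P$ be the sum of those $g$ supported within distance $(4M+2)r_G$ of $\Omega$. Then $e^{itG^P}Pe^{-itG^P}$ is a piece with the required parameters. We show that it agrees with $e^{itG}Pe^{-itG}$ on $\mathcal X_{b+m}$. It suffices to compare matrix elements from a cluster $\mathcal C\subset\mathcal X_{b+m}$ to a cluster $\mathcal C'\subset\mathcal X_b$.

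The two clusters have at most $2M$ active sites together. Form $\Omega'$ from $\Omega$ by repeatedly adding any of these sites that lies within $2r_G$ of the current set. Then $\Omega'$ lies within $4Mr_G$ of $\Omega$. Call $g$ *inner* if its support meets $\Omega'$, and *outer* otherwise. Every inner term belongs to $G^P$.

An inner and an outer term share no active site. On the span of $\mathcal C$ or of $\mathcal C'$, the inactive spins can be replaced by their fixed values, so the two terms commute there. Outer terms also commute with $P$. Their evolution therefore cancels from the matrix elements in question, both for $\sum g$ and for $G^P$. The remaining evolution is the same in both cases. ∎

The spaces $\mathcal L_b(m,r)$ are finite-dimensional and hence closed under integration. So Lemma 7 also applies to filters.

Set $b_2=0$, $r_2=C_0$, $b_{k+1}=b_k+L_k$ and $r_{k+1}=21Mr_k$. We claim that for $k\ge2$:

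- $V_{k,m}\in\mathcal L_{b_k}(2m/n_2,\,r_km)$;
- $G_k$ agrees on $\mathcal X_{b_k}$ with a sum of terms of diameter at most $r_kn_k$.

Section 2.3 gives the case $k=2$. At stage $k$, an expression of order $m$ contains fewer than $2m/n_k$ filters, and each adds at most $10Mr_kn_k$ to the diameter. By (13),

$$A_{k,m},\ \mathcal R_kY_{k,m}\in\mathcal L_{b_k}(2m/n_2,\,r_{k+1}m).\tag{14}$$

This gives both claims for $k+1$. At the end,

$$b_*\le4n_*/n_2,\qquad r_*\le C_0(21\ell^5)^{4a}=e^{20a^2+O(a)}.$$

### 5.2 Proof of the theorem

Let $B$ act on site $0$, with $\|B\|\le1$. Define

$$B_t(z)=U(z)^{-1}e^{itG_*}\,U(z)BU(z)^{-1}\,e^{-itG_*}U(z),\qquad B_t=B_t(J).$$

By Lemma 1(a), the norms of its coefficients, weighted by $J^{m/2}$, sum to at most $2$. Its truncation $\hat B_t$ to orders $m<n_*$, evaluated at $z=J$, therefore satisfies $\|B_t-\hat B_t\|\le2e^{-S}$ for all $t$.

*Locality of $\hat B_t$.*—Read the conjugations from the inside out.

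1. Stages $0$ and $1$ turn $B$ into a series whose order-$m$ coefficient has size $C_0m+1$. Each of its terms is supported in a set containing the origin.
2. Next come the stages $k\ge2$, the evolution under $G_*$, and the inverses of those stages. By (13), (14) and Lemma 7, the order-$m$ coefficient then lies in $\mathcal L_{b_*}(1+2m/n_2,\ r_*m+10Mr_*n_*+1)$. The supporting sets still contain the origin. For $m<n_*$, this local representation is valid on $\mathcal X_{7n_*/n_2}$.
3. The inverses of stages $1$ and $0$ add commutators with strictly local operators. Below order $n_*$, these enlarge the support by at most $C_0n_*$. They change at most $C_0n_*$ spins in total, which takes $n_*/n_2$ hops.

Hence $\hat B_t$ agrees on $\mathcal X_{8n_*/n_2}$ with an operator supported within distance $12Mr_*n_*<R/2$ of the origin.

*Decoupling from the surroundings.*—Let $H_\partial$ be the sum of the terms of $H$ that meet both $\Lambda$ and its complement. It has norm $O(N)$, acts farther than $R/2$ from the origin, and changes a configuration in $\Lambda$ by at most one hop. So $[H_\partial,\hat B_t]$ annihilates $|\sigma\rangle\otimes\psi$ for every $\sigma\in\mathcal X_{m_*}$ and every exterior state $\psi$. Proposition 5(a) gives

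$$\sup_t\|[H_\partial,B_t]\|_2=O(Ne^{-S/16}).\tag{15}$$

Choose $c$ so that $T\le e^{S/40}$.

*Part (i).*—Take $B=Z_0$, and let $\tau$ be the infinite-time average of $B_t$. It is Hermitian, has norm at most one, is supported in $\Lambda$, and commutes with $U^\dagger G_*U$. By (5) and (15),

$$\|[H,\tau]\|_2=O(Ne^{-S/16})\le T^{-2}.$$

Let $\bar Z_0$ be the time average of $Z_0$ under $G_*$. It acts as $Z_0$ on every configuration whose cluster is a single point. By (5) and Proposition 5(b),

$$\|\tau-Z_0\|_2\le4\|U-1\|+\|\bar Z_0-Z_0\|_2\le O(aJ^{1/9})+2e^{-Q_1/16}\le J^{1/10}.$$

*Part (ii).*—For $|t|\le T$, part (i) gives $\|Z_0(t)-Z_0\|_2\le2J^{1/10}+1/T\le3J^{1/10}$. The claim follows from $\langle Z_0(t)Z_0\rangle=1-\frac12\|Z_0(t)-Z_0\|_2^2$.

*Part (iii).*—By (5), $\|e^{itH_\Lambda}Be^{-itH_\Lambda}-B_t\|\le2|t|e^{-S}$. Duhamel's formula and (15) then bound the difference in (iii) by

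$$O(NT)\big(e^{-S/16}+Te^{-S}\big)\le1/T.$$

The terms supported outside $\Lambda$ commute with all the operators on $\Lambda$ used here, so they may be arbitrary. ∎

## 6. Conclusions and open questions

We have shown that a typical spin in a strongly disordered two-dimensional system keeps its memory for a time at least $\exp(\ell^{5-o(1)})$, even if its surroundings thermalize. The statement is asymptotic. We have not optimized the power of $\log\ell$, and the threshold $J_0$ given by the proof is extremely small. Three questions remain.

First, we have proved no upper bound on the lifetime, and our lower bound is far below the doubly exponential estimate of [1]. The following heuristic suggests that the truth is close to the lower bound. It applies the narrow-bandwidth argument of [1, 3] to resonances that depend on the state, and drops all constants.

In a typical region, the smallest resonances flip about $\ell$ spins and have amplitude $e^{-\ell^2}$. The neighboring spins tune one of them into resonance with probability of the same order. A group of $K$ such resonances could form a bath of bandwidth $e^{-\ell^2}$ with $2^K$ levels. To match this bandwidth, a typical spin must join a rearrangement of about $\ell^2$ spins, whose amplitude is $e^{-\ell^3}$. An avalanche thus needs $K\sim\ell^3$, which occurs with probability $e^{-\ell^5}$. Such a seed belongs to the state and not to the disorder, so it may be able to move, like the chaotic spots of [8]. If it can, the exponent five is optimal.

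Second, this heuristic does not depend on $d\ge2$, whereas Lemma 6 does. Reaching the exponent five in three or more dimensions by this method would require a better bound on the number of resonances that can share one cell.

Third, Eq. (15) uses the uniform weight of configurations at infinite temperature. For a specified initial state, such as the density wave prepared in cold-atom experiments, one would also need to show that the evolution does not concentrate weight on the rare configurations outside $\mathcal X_{m_*}$.
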